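\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,bm,enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Cone}{\mathcal{C}}
\newcommand{\SH}{\mathscr{H}}
\newcommand{\FZ}{\mathfrak{Z}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\Mpc}{\operatorname{Mp}^c}
\newcommand{\bnabla}{\bm{\nabla}}
\newcommand{\fin}{\hfill$\blacksquare$}

\begin{document}

\title{Ambient Quantization of Contact Structures: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Casals, Herczeg and Waldron showed that an $\R^+$-equivariant quantization of an ambient strict contact manifold determines a quantization of the underlying contact structure. We give a short, self-contained proof. After restriction to the symplectization, a single coefficient of the equivariance condition and Schur's lemma produce a gauge in which parallel transport along rays is trivial. The descent to the contact manifold can be read off in this gauge. No ambient tractor calculus is needed, and the compatibility assumed between the two Hilbert bundles becomes part of the conclusion.
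\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

This article gives a short proof of the main theorem of Casals, Herczeg and Waldron~\cite{CHW}, which quantizes a contact manifold by means of a strict contact manifold with two more dimensions. The argument replaces their ambient tractor calculus by a choice of gauge on the symplectization.

\subsection{Contact Structures and Quantum Connections}
In the approach of~\cite{HW,HLW}, a quantum system is a flat unitary connection on a bundle of Hilbert spaces. It quantizes a 1-form when that form is its leading term as $\hbar\to0$. A contact structure has no preferred 1-form, and the remedy in~\cite{CHW} is to quantize all of them together. We begin by recalling their definitions.

Let $(Z^{2n+1},\xi)$ be a co-oriented contact manifold; contact forms are always taken positive. The symplectization $\pi:\Cone\to Z$ consists of the positive covectors with kernel $\xi$. It carries the tautological 1-form $\lambda$, the symplectic form $\omega=d\lambda$, and the $\R^+$-action $x_r(p)=r^2p$ with generator $X$. A contact form $\alpha$ is a section of $\Cone$, and
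\[
\lambda(X)=0,\qquad x_r^*\lambda=r^2\lambda,\qquad \alpha^*\lambda=\alpha .
\]

\begin{definition}\label{def:ambient}
An \emph{ambient contact manifold} $(M,A,x,\iota)$ for $(Z,\xi)$ consists of a manifold $M^{2n+3}$ with a contact form $A$, a free and proper $\R^+$-action $x$, whose generator is again written $X$, and an equivariant embedding $\iota:\Cone\to M$, such that
\begin{enumerate}[(i)]
\item $\Lie_XA=2A$,
\item $\iota(\Cone)$ is the zero set of $A(X)$,
\item every contact form for $\xi$ equals $(\iota\circ\sigma)^*A$ for some section $\sigma$ of $\Cone$.\fin
\end{enumerate}
\end{definition}

We write $R$ for the Reeb field of $A$, and $\overline U=U-A(U)R$ for the projection of $U\in TM$ to the symplectic vector bundle $\Xi=\ker A$. A \emph{Hilbert bundle} for a symplectic vector bundle $E$ is a bundle of symplectic spinors, on which each $V\in E$ acts by a \emph{Heisenberg operator} $s(V)$; the details are in Section~\ref{sec:strict}.

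\begin{definition}\label{def:quant}
Let $(N,\vartheta,E)$ stand for either $(M,A,\Xi)$ or $(\Cone,\lambda,T\Cone)$, and put $\kappa(U)=s(\overline U)$ or $\kappa(U)=s(U)$, respectively. Consider a family of flat unitary connections on a Hilbert bundle for $E$, of the form
\begin{equation}\label{eq:expansion}
\nabla^\hbar=\frac{\vartheta}{i\hbar}+\frac{\kappa}{i\sqrt\hbar}+\nabla^{(0)}+\mathcal O(\sqrt\hbar).
\end{equation}
On $M$ this is a \emph{strict quantum connection}, and on $\Cone$ it is a \emph{symplectic quantization}. It is \emph{$\R^+$-equivariant} if
\begin{equation}\label{eq:equiv}
\big[\nabla^{(0)}_X+2\hbar\partial_\hbar\,,\,\nabla^\hbar_U\big]=0
\end{equation}
for all vector fields $U$ on $N$ with $[X,U]=0$.\fin
\end{definition}

The expansion~\eqref{eq:expansion}, with its second term given by the Heisenberg operators, is the standing convention of~\cite[\S\S1.1, 2.3, 2.4]{CHW}.

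\begin{definition}\label{def:contact}
A \emph{contact quantization} $(\SH(\FZ),\bnabla^\hbar)$ of $(Z,\xi)$ is obtained from an $\R^+$-equivariant symplectic quantization $(\SH,\nabla^\hbar)$ as follows. The bundle $\SH(\FZ)\to Z$ is the quotient of $\SH$ by $\nabla^{(0)}$-parallel transport along the rays of $\Cone$. Each contact form $\alpha$ identifies this quotient with $\alpha^*\SH$, and $\bnabla^\hbar$ is the collection of restrictions $\bnabla^\hbar_\alpha=\alpha^*\nabla^\hbar$.\fin
\end{definition}

Here we have spelled out the restriction to $Z$ as it is carried out in~\cite[\S5]{CHW}. The label $\alpha$ is needed at fixed $\hbar$, because $\lambda$ does not descend to $Z$.

\subsection{Summary of Contributions}
The \emph{contractor bundle} $\FZ\to Z$ is a symplectic vector bundle of rank $2n+2$, recalled in Definition~\ref{def:contractor}. A Hilbert bundle for $\FZ$ is called a \emph{contractor Hilbert bundle}. We prove the following form of~\cite[Theorem~1.1]{CHW}.

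\begin{theorem}\label{thm:main}
Let $(M,A,x,\iota)$ be an ambient contact manifold for $(Z,\xi)$, and let $\nabla^\hbar$ be an $\R^+$-equivariant strict quantum connection on a Hilbert bundle $\SH(\Xi)$. These data canonically determine a contact quantization $(\SH(\FZ),\bnabla^\hbar)$ of $(Z,\xi)$, in which $\SH(\FZ)$ is a contractor Hilbert bundle. Each $\bnabla^\hbar_\alpha$ is flat and unitary, and for constant $r>0$,
\[
\lim_{\hbar\to0}i\hbar\,\bnabla^\hbar_\alpha=\alpha,\qquad \bnabla^{r^2\hbar}_{r^2\alpha}=\bnabla^\hbar_\alpha .
\]
\end{theorem}

The original statement prescribes the contractor Hilbert bundle and assumes that $\SH(\Xi)$ determines it. Here $\SH(\Xi)$ is shown always to determine one, and we check at the end of the proof that it is the prescribed one under that assumption.

Both proofs obtain the connection by restricting to $\Cone$. In~\cite{CHW} this step is brief, but it rests on three earlier results. The first compares $\Xi|_\Cone$ with $\FZ$, using an auxiliary ambient 1-form and calculations modulo $A(X)$ (\S\S3.5--3.7). The second extracts a connection on $\Xi$ from $\nabla^{(0)}$ and verifies the five axioms of an ambient contractor connection (\S\S3.8, 4.4). The third uses that connection to identify the sections of $\SH(\FZ)$ (\S4.4).

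We restrict at the outset, so that the first result reduces to linear algebra and the product rule. The other two are replaced by one observation: in a homogeneous frame, the $\hbar^{-1/2}$ coefficient of~\eqref{eq:equiv} says that $\nabla^{(0)}_X-X$ commutes with the Heisenberg operators. It is therefore a scalar, and a phase removes it. This also proves that the parallel transport in Definition~\ref{def:contact} exists, which needs an argument since the connection coefficients are unbounded operators.

\subsection{Related Works}
The theorem and the idea of restricting to the cone belong to~\cite{CHW}, and we know of no other proof. The description of contact tractors as homogeneous vector fields on the symplectization is found in Fox~\cite{Fox}, following T.~Y.~Thomas; see also~\cite{GNW}. Lemma~\ref{lem:contractor} is a direct check of that description. The operator $\Lie_X+2\hbar\partial_\hbar$ is familiar from homogeneous star products~\cite{BNW}, and our use of Schur's lemma is the usual one in the theory of spinors and $\Mpc$-structures~\cite{RR,CGR}. For constructions of quantum connections attached to a fixed contact form, see~\cite{HLW,ES,CGW}.

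\medskip
\noindent{\bf Structure}: Section~\ref{sec:strict} sets up Hilbert bundles and writes the equivariance condition in a gauge. Section~\ref{sec:contractor} identifies both $\Xi|_\Cone$ and $\FZ$ in terms of $T\Cone$. Section~\ref{sec:quant} proves Theorem~\ref{thm:main} and then recovers the contractor connection. No result of~\cite{CHW} is used.

\section{Quantum Connections}\label{sec:strict}

\subsection{Hilbert Bundles}
Let $\mathcal H=L^2(\R^{n+1})$, with Schwartz subspace $\mathcal S$. The operators
\[
(\hat s_1,\dots,\hat s_{2n+2})=(y^1,\dots,y^{n+1},i\partial_1,\dots,i\partial_{n+1})
\]
on $\mathcal S$ obey $[\hat s_a,\hat s_b]=-iJ_{ab}$, where $J$ is the standard symplectic matrix. Let $\Mpc$ be the group of unitary operators $u$ which preserve $\mathcal S$ and satisfy $u\hat s_au^{-1}=\hat s_b\,g^b{}_a$ for some $g\in\Sp(2n+2)$. We use the following standard facts~\cite{Folland,RR}: $\Mpc$ is a Lie group acting smoothly on $\mathcal S$, and $u\mapsto g$ maps it onto $\Sp(2n+2)$ with kernel $U(1)$. The resulting action of $\Sp(2n+2)$ on $\mathbb P(\mathcal H)$ is the projective metaplectic representation.

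Let $E$ be a symplectic vector bundle of rank $2n+2$, with symplectic frame bundle $F$. A \emph{Hilbert bundle for $E$} is a bundle $\widetilde F\times_{\Mpc}\mathcal H$, where $\widetilde F\to F$ is any lift of the structure group to $\Mpc$. Its projectivization $F\times_{\Sp(2n+2)}\mathbb P(\mathcal H)$ does not depend on the lift.

A \emph{gauge} is a local section of $\widetilde F$. It lies over a symplectic frame $(E_a)$ and trivializes the Hilbert bundle, and the Heisenberg operators are defined by $s(E_a)=\hat s_a$. Since $\widetilde F\to F$ is a circle bundle, any frame on a contractible open set has a gauge over it, and that gauge may be multiplied by any $U(1)$-valued function.

In a gauge, sections are smooth $\mathcal S$-valued functions and $\nabla^\hbar=d+\Theta^\hbar$. The 1-form $\Theta^\hbar$ takes values in continuous skew-symmetric operators on $\mathcal S$. The parameter $\hbar$ ranges over an interval $(0,\hbar_0)$ with $\hbar_0\leq\infty$, and $\hbar\Theta^\hbar$ is smooth in the base point and in $\sqrt\hbar\geq0$. Everything below applies equally to formal series in $\sqrt\hbar$.

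We need Schur's lemma in the following form.

\begin{lemma}\label{lem:schur}
A skew-symmetric operator $B:\mathcal S\to\mathcal S$ which commutes with every $\hat s_a$ is an imaginary scalar.
\end{lemma}

\begin{proof}
The Gaussian $\gamma=e^{-|y|^2/2}$ spans the joint kernel of the operators $y^k+\partial_k$. Hence $B\gamma=c\gamma$, and $c$ is imaginary by skew-symmetry. The skew-symmetric operator $B-c$ then kills all polynomial multiples of $\gamma$, so its image is orthogonal to them. They are dense in $\mathcal H$, so $B=c$.
\end{proof}

\subsection{Equivariance in a Gauge}
Write $\nabla^{(0)}=d+\Theta^{(0)}$ and $B=\Theta^{(0)}(X)$. If $[X,U]=0$, the commutator in~\eqref{eq:equiv} is
\[
\big[X+B+2\hbar\partial_\hbar\,,\,U+\Theta^\hbar(U)\big]
=\Big((\Lie_X+2\hbar\partial_\hbar)\Theta^\hbar+[B,\Theta^\hbar]-dB\Big)(U).
\]
The action is free and proper, so $N$ is a principal $\R^+$-bundle and its invariant vector fields span every tangent space. Thus equivariance is equivalent to the identity of 1-forms
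\begin{equation}\label{eq:local}
(\Lie_X+2\hbar\partial_\hbar)\Theta^\hbar+[B,\Theta^\hbar]=dB
\end{equation}
in every gauge. In this form it is preserved by pull-back along any equivariant map.

\section{Contractor Bundles}\label{sec:contractor}

\subsection{The Ambient Distribution along the Cone}
Definition~\ref{def:ambient} does not quite force $\iota^*A=\lambda$, since $\iota$ may be composed with a rescaling of the rays. The next lemma removes this freedom.

\begin{lemma}\label{lem:cone}
There is a unique automorphism $\phi$ of the principal bundle $\Cone\to Z$, covering the identity, such that $j=\iota\circ\phi$ satisfies $j^*A=\lambda$. The map $V\mapsto\overline{j_*V}$ is an isomorphism $T\Cone\to j^*\Xi$ of symplectic vector bundles.
\end{lemma}

\begin{proof}
Fix a contact form $\alpha$, take $\sigma$ as in (iii), and let $\phi$ be the automorphism with $\phi\circ\alpha=\sigma$. Both $j^*A$ and $\lambda$ annihilate $X$ by (ii), scale by $r^2$ under $x_r$ by (i), and pull back to $\alpha$ along the section $\alpha$ by (iii). Hence they are equal. Any other automorphism differs from $\phi$ by a map $p\mapsto h(\pi(p))\,p$, which multiplies $\lambda$ by $h\circ\pi$. This gives uniqueness.

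Since $R$ lies in the kernel of $dA$,
\[
dA\big(\overline{j_*U},\overline{j_*V}\big)=dA(j_*U,j_*V)=\omega(U,V).
\]
As $\omega$ is non-degenerate, the map is injective, and both bundles have rank $2n+2$.
\end{proof}

\subsection{The Contractor Equivalence}
Let $\alpha$ be a contact form with Reeb field $\rho$. For a positive function $\Omega$ on $Z$, put $\Upsilon=d\log\Omega$ and define $\Upsilon^\sharp\in\Gamma(\xi)$ by $d\alpha(\Upsilon^\sharp,\cdot)=\Upsilon$ on $\xi$. The form $\hat\alpha=\Omega^2\alpha$ has $d\hat\alpha=\Omega^2(d\alpha+2\Upsilon\wedge\alpha)$, so its Reeb field is
\begin{equation}\label{eq:reeb}
\hat\rho=\Omega^{-2}(\rho+2\Upsilon^\sharp).
\end{equation}

\begin{definition}\label{def:contractor}
The \emph{contractor bundle} $\FZ$ is glued from one copy of $\R\oplus\xi\oplus\R$ for each contact form. The triple $(v^+,v,v^-)$ for $\alpha$ is identified with the triple
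\begin{equation}\label{eq:law}
\Big(\Omega v^+,\ \ \Omega^{-1}\big(v-v^+\Upsilon^\sharp\big),\ \ \Omega^{-1}\big(v^-+\Upsilon(v)+\tfrac12v^+\Upsilon(\rho)\big)\Big)
\end{equation}
for $\Omega^2\alpha$. Its symplectic form is $d\alpha(u,v)+u^+v^--u^-v^+$.\fin
\end{definition}

\begin{remark}
In~\cite[\S\S3.2, 3.4]{CHW} the last term of~\eqref{eq:law} is printed with a minus sign. With the convention for $\sharp$ used there and here, the plus sign is forced. Indeed, replace $\frac12$ by a constant $c$ and use~\eqref{eq:reeb}. Rescaling by $\Omega_1$ and then by $\Omega_2$ differs from rescaling by $\Omega_1\Omega_2$ by $(2c-1)(\Omega_1\Omega_2)^{-1}v^+\Upsilon_2(\Upsilon_1^\sharp)$ in the last slot.\fin
\end{remark}

\begin{lemma}\label{lem:contractor}
As a symplectic vector bundle, $\FZ$ is canonically the quotient of $T\Cone$ by the action $V\mapsto r^{-1}dx_r(V)$. In particular, its sections are the vector fields on $\Cone$ with $\Lie_XV=-V$.
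\end{lemma}

\begin{proof}
Given $\alpha$, define $\tau:\Cone\to\R^+$ by $\lambda=\tau^2\pi^*\alpha$. Assign a triple to $V\in T_p\Cone$ by
\[
\tau\,\pi_*V=v+\tfrac12v^+\rho,\qquad v\in\xi,\qquad v^-=-d\tau(V).
\]
This is a linear isomorphism on each fiber. It is invariant under the stated action because $x_r^*\tau=r\tau$. It is symplectic because $\omega=\tau^2\pi^*d\alpha+2\tau\,d\tau\wedge\pi^*\alpha$. For $\hat\alpha=\Omega^2\alpha$ we have $\hat\tau=\tau/\Omega$, so~\eqref{eq:reeb} and the product rule give
\begin{align*}
\hat\tau\,\pi_*V&=\Omega^{-1}\big(v-v^+\Upsilon^\sharp\big)+\tfrac12(\Omega v^+)\,\hat\rho,\\
-d\hat\tau(V)&=\Omega^{-1}\big(v^-+\Upsilon(v+\tfrac12v^+\rho)\big).
\end{align*}
These are the three entries of~\eqref{eq:law}.
\end{proof}

\section{Dynamical Quantization of $(Z,\xi)$}\label{sec:quant}

\subsection{Radial Gauges}
Let $O\subset Z$ be a contractible open set, and choose a symplectic frame of $\FZ$ over $O$. By Lemma~\ref{lem:contractor}, this is a symplectic frame $(E_a)$ of $T\Cone$ over $\pi^{-1}(O)$ with $\Lie_XE_a=-E_a$.

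\begin{lemma}\label{lem:gauge}
For any $\R^+$-equivariant symplectic quantization, there is a gauge over $(E_a)$ in which
\begin{equation}\label{eq:radial}
\nabla^{(0)}_X=X,\qquad(\Lie_X+2\hbar\partial_\hbar)\Theta^\hbar=0 .
\end{equation}
We call such a gauge \emph{radial}.
\end{lemma}

\begin{proof}
Start with any gauge over $(E_a)$. The dual coframe obeys $\Lie_Xe^a=e^a$, and $\kappa=e^a\hat s_a$. Therefore $\Lie_X+2\hbar\partial_\hbar$ annihilates $\kappa/\sqrt\hbar$, and the $\hbar^{-1/2}$ coefficient of~\eqref{eq:local} reads
\[
e^a\,[B,\hat s_a]=0 .
\]
By Lemma~\ref{lem:schur}, $B=ib$ for a smooth real function $b$. Solve $Xf=b$ by integrating along rays. The change of gauge $\psi=e^{-if}\psi'$ keeps the frame and replaces $B$ by $B-iXf=0$. With $B=0$, Equation~\eqref{eq:local} gives~\eqref{eq:radial}.
\end{proof}

\subsection{Contact Quantization}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
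Pull $\SH(\Xi)$ and $\nabla^\hbar$ back along the map $j$ of Lemma~\ref{lem:cone}. By that lemma, $\SH=j^*\SH(\Xi)$ is a Hilbert bundle for $T\Cone$, with Heisenberg operators $V\mapsto s(\overline{j_*V})=(j^*\kappa)(V)$, and $j^*A=\lambda$. Flatness, unitarity, the expansion~\eqref{eq:expansion} and the identity~\eqref{eq:local} all pull back. We thus have an $\R^+$-equivariant symplectic quantization, obtained without any choices.

Cover $\Cone$ by radial gauges. In each one $\nabla^{(0)}_X=X$, so a section is parallel along a ray exactly when it is constant there. Hence parallel transport along rays exists and is unique, and the quotient $\SH(\FZ)$ is $O\times\mathcal H$ over $O$. The transition function between two radial gauges takes constant sections to sections that are constant along rays, so it is itself constant along rays. It is therefore an $\Mpc$-valued function on an open subset of $Z$, and it lies over the transition function between the two frames of $\FZ$. This says precisely that $\SH(\FZ)$ is a Hilbert bundle for $\FZ$.

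In these trivializations $\bnabla^\hbar_\alpha=d+\alpha^*\Theta^\hbar$. It is flat and unitary because it is a pull-back, and its leading term is $\alpha^*\lambda/(i\hbar)=\alpha/(i\hbar)$. Integrating~\eqref{eq:radial} gives $x_r^*\Theta^{r^2\hbar}=\Theta^\hbar$ whenever both sides are defined. Since $x_r\circ\alpha=r^2\alpha$, we obtain $\bnabla^{r^2\hbar}_{r^2\alpha}=\bnabla^\hbar_\alpha$.

Finally, suppose a contractor Hilbert bundle is prescribed. In~\cite[\S4.1]{CHW} it is the projective bundle associated to the parabolic frame bundle of $\FZ$. That frame bundle is a reduction of the symplectic one, so the prescribed bundle is $\mathbb P(\SH(\FZ))$. If instead a linear lift $\mathscr K$ is prescribed, and $\SH(\Xi)$ determines it in the sense that $\SH\cong\pi^*\mathscr K$, then $\SH(\FZ)\cong\alpha^*\SH\cong\mathscr K$ for any contact form $\alpha$.
\end{proof}

\subsection{Contractor Connections}
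The proof did not use a connection on $\FZ$. The one constructed in~\cite[\S4.4]{CHW} can now be read off from a radial gauge.

\begin{proposition}
Given an $\R^+$-equivariant symplectic quantization, suppose, as in~\cite[\S2.4]{CHW}, that $[\nabla^{(0)}_U,s(V)]=s(D_UV)$ defines a connection $D$ on $T\Cone$. Then $D$ is pulled back from a connection on $\FZ$, and $D\omega=0$ and $DX=\mathrm{Id}$.
\end{proposition}

\begin{proof}
Commuting $\nabla^{(0)}_U$ with $[s(V),s(W)]=-i\omega(V,W)$ gives $D\omega=0$. In a radial gauge, \eqref{eq:radial} gives $\Theta^{(0)}(X)=0$ and $\Lie_X\Theta^{(0)}=0$, so $\Theta^{(0)}$ is pulled back from $Z$. Since $s(DE_a)=[\Theta^{(0)},\hat s_a]$, the same holds for the connection matrix of $D$, and $D_XE_a=0$. The $\hbar^{-1/2}$ coefficient of the flatness condition is $D_UV-D_VU=[U,V]$. Hence $D_{E_a}X=D_XE_a-[X,E_a]=E_a$.
\end{proof}

In the components of Lemma~\ref{lem:contractor}, the identity $DX=\mathrm{Id}$ says that
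\[
D_z(X/\tau)=\big(2\alpha(z),\ z-\alpha(z)\rho,\ 0\big),\qquad z\in TZ .
\]
Together with $D\omega=0$, this is the definition of a contractor connection in~\cite[\S3.4]{CHW}, with $X$ as the canonical contractor. (With our signs, $X/\tau$ has components $(0,0,-1)$.)

\begin{thebibliography}{99}

\bibitem{CHW} R.~Casals, G.~Herczeg and A.~Waldron, \emph{Dynamical quantization of contact structures}, arXiv:2103.16645.

\bibitem{HW} G.~Herczeg and A.~Waldron, \emph{Contact geometry and quantum mechanics}, Phys. Lett. B \textbf{781} (2018), 312--315.

\bibitem{HLW} G.~Herczeg, E.~Latini and A.~Waldron, \emph{Contact quantization: quantum mechanics $=$ parallel transport}, Arch. Math. (Brno) \textbf{54} (2018), 281--298.

\bibitem{Fox} D.~J.~F.~Fox, \emph{Contact projective structures}, arXiv:math/0402332.

\bibitem{GNW} A.~R.~Gover, K.~Neusser and T.~Willse, \emph{Projective geometry of Sasaki--Einstein structures and their compactification}, arXiv:1803.09531.

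\bibitem{BNW} M.~Bordemann, N.~Neumaier and S.~Waldmann, \emph{Homogeneous Fedosov star products on cotangent bundles I}, arXiv:q-alg/9707030.

\bibitem{RR} P.~L.~Robinson and J.~H.~Rawnsley, \emph{The metaplectic representation, $Mp^c$ structures and geometric quantization}, Mem. Amer. Math. Soc. \textbf{81} (1989), no.~410.

\bibitem{CGR} M.~Cahen, S.~Gutt and J.~Rawnsley, \emph{Symplectic Dirac operators and $Mp^c$-structures}, arXiv:1106.0588.

\bibitem{ES} B.~M.~Elfimov and A.~A.~Sharapov, \emph{Deformation quantization of contact manifolds}, arXiv:2206.13111.

\bibitem{CGW} S.~Chatterjee, C.~G\"ormez and A.~Waldron, \emph{Seven sphere quantization}, arXiv:2507.14363.

\bibitem{Folland} G.~B.~Folland, \emph{Harmonic Analysis in Phase Space}, Ann. of Math. Stud. \textbf{122}, Princeton University Press, 1989.

\end{thebibliography}

\end{document}
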